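\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calB}{\mathcal B}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\im}{Im}

\title[A loop integral and the first Hermite function]{A Loop Integral and Gabor Frames of the First Hermite Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liehr, Shafkulovska and Taylor showed that the first Hermite function generates a Gabor frame along a lattice of rational density $q/p$, written in lowest terms, exactly when $q\geq p+2$. We give a short proof by writing down a dual window. Its Bargmann transform is an average of loop integrals of the Weierstrass sigma function, and the Wexler--Raz relations follow from one integration by parts. The proof also covers all lattices of irrational density, and it gives a lower frame bound.
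\end{abstract}

\maketitle

\section{Introduction and result}

This note concerns a problem of Lyubarskii and Nes \cite{LN} on the first Hermite function $h_1(t)=te^{-\pi t^2}$. For $\lambda=(x,\omega)\in\R^2$ put $U_\lambda g(t)=e^{2\pi i\omega t}g(t-x)$. A lattice $\Lambda=M\Z^2$, $M\in\mathrm{GL}(2,\R)$, has \emph{density} $D(\Lambda)=|\det M|^{-1}$. The system $\calG(g,\Lambda)=\{U_\lambda g:\lambda\in\Lambda\}$ is a \emph{Gabor frame} if, for some $A,B>0$,
\[
A\|f\|^2\leq\sum_{\lambda\in\Lambda}|\langle f,U_\lambda g\rangle|^2\leq B\|f\|^2,\qquad f\in L^2(\R).
\]

The Gaussian $h_0(t)=e^{-\pi t^2}$ generates a frame precisely when $D(\Lambda)>1$ \cite{Lyu,SW}. For $h_1$, Lyubarskii and Nes discovered that the densities $\frac{m+1}{m}$, $m\in\N=\{1,2,\dots\}$, must be removed from this range. They conjectured that, for rectangular lattices, nothing else has to be removed. Liehr, Shafkulovska and Taylor settled the case of rational density, for lattices of any shape.

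\begin{theorem}[{\cite[Thm.~1.1]{LST}}]\label{thm:rational}
For a lattice $\Lambda\subset\R^2$ of rational density, the following are equivalent:
\begin{enumerate}
\item $\calG(h_1,\Lambda)$ is a frame for $L^2(\R)$;
\item $D(\Lambda)=\frac qp$ with coprime $p,q\in\N$ such that $q\geq p+2$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simple proof of this theorem. The proof makes no use of rationality, so it yields the following statement.

\begin{theorem}\label{thm:all}
Let $\Lambda\subset\R^2$ be any lattice, and let $D=D(\Lambda)$. Then $\calG(h_1,\Lambda)$ is a frame for $L^2(\R)$ if and only if $D>1$ and $\frac1{D-1}\notin\N$.
\end{theorem}

Necessity is known, and we quote it as \cite{LST} does. For sufficiency we construct a dual window. The construction carries the power $\sigma^{-1/(D-1)}$ of the sigma function once around a zero of $\sigma$. It succeeds whenever this power does not return to its initial value, and this is exactly the condition $\frac1{D-1}\notin\N$.

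\subsection{Relation to previous and recent work}

The proof in \cite{LST} uses metaplectic operators and the Zibulski--Zeevi criterion \cite{ZZ} to arrive at a matrix of derivatives of theta functions. That matrix is shown to have full rank by an elliptic determinant evaluation \cite{RS} and a theorem on jets of line bundles \cite{BS}.

Faulhuber and Petersen \cite{FP} proved the conjecture for all rectangular lattices. Lemvig \cite{Lem} streamlined their method and extended it to polynomial multiples of a Gaussian, again on rectangular lattices. Both argue by contradiction. They start from the $\ell^\infty$-characterization of frames in \cite{GRS}, which rests on a noncommutative Wiener lemma. They then form a Wronskian of translates, establish its nonvanishing, its growth and the multiplicity of its zeros, and finish with a zero-density theorem or Jensen's formula. Non-rectangular lattices of irrational density lie outside the statements of \cite{LST,FP,Lem}.

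The argument below is linear and direct. It needs no normal form for the lattice, no determinant, no passage from $\ell^2$ to $\ell^\infty$, and no estimate on the density of zeros. Its inputs are the Poisson summation formula, the Bargmann transform and the quasi-periodicity of $\sigma$.

The framework is that of Gr\"ochenig and Lyubarskii \cite{GL07,GL09}. They turned the Wexler--Raz relations for Hermite windows into an interpolation problem for entire functions, and solved it with integer powers of $\sigma$. For $h_1$ their idea amounts to taking $\sigma(z)^2/z$, which is small enough when $D>2$. What is new here is the solution of the same problem for all admissible $D>1$, given in Section~\ref{sec:loop}. The devices used there are classical. Loop integrals of multivalued powers go back to Hankel and Pochhammer, and integrals of complex powers of theta functions are known as Riemann--Wirtinger integrals, see \cite{Mano}. Averaging over characters is familiar from the theory of the Zak transform.

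\subsection*{Usage of Large Language Models}
This note was written by a language model. Its proofs have not been formalized.

\section{Preliminaries}

Everything in this section is standard.

\subsection{Gabor frames}

The \emph{adjoint lattice} of a planar lattice $\Lambda$ of density $D$ is the dilate $\Lambda^\circ=D\Lambda$. Its fundamental domains have area $D$. We use the criterion of Wexler and Raz \cite{WR} in the following form, see \cite[Thm.~4.1]{GK}.

\begin{proposition}\label{prop:WR}
Let $g,\gamma\in\calS(\R)$. If $\langle\gamma,g\rangle\neq0$ and $\langle\gamma,U_\lambda g\rangle=0$ for all $\lambda\in\Lambda^\circ\setminus\{0\}$, then $\calG(g,\Lambda)$ is a frame.
\end{proposition}

We recall the reason. By Schur's test for the Gram matrix, a Schwartz function $\gamma$ satisfies the upper frame inequality with the constant $B_\gamma=\sum_{\lambda\in\Lambda}|\langle\gamma,U_\lambda\gamma\rangle|$, and likewise for $g$. Poisson summation \cite[Thm.~3.2]{GK} gives
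\[
\sum_{\lambda\in\Lambda}\langle f,U_\lambda g\rangle\langle U_\lambda\gamma,f\rangle
=D\sum_{\lambda\in\Lambda^\circ}\langle\gamma,U_\lambda g\rangle\langle U_\lambda f,f\rangle
=D\langle\gamma,g\rangle\|f\|^2 .
\]
The Cauchy--Schwarz inequality then yields the lower frame bound
\begin{equation}\label{eq:A}
A=D^2|\langle\gamma,g\rangle|^2/B_\gamma .
\end{equation}

The known obstructions are as follows. Part (i) combines the density theorem with the Balian--Low theorem, see \cite{Heil} and \cite[Sec.~5]{GK}. Part (ii) was proved in \cite{LN} for rectangular lattices and in \cite{Fau} for all lattices.

\begin{proposition}\label{prop:obstruction}
Suppose that $g\in\calS(\R)$ and that $\calG(g,\Lambda)$ is a frame. Then
\begin{enumerate}
\item[(i)] $D(\Lambda)>1$;
\item[(ii)] if $g$ is odd, then $D(\Lambda)\neq\frac{m+1}m$ for every $m\in\N$.
\end{enumerate}
\end{proposition}

\subsection{The Bargmann transform}\label{sec:bargmann}

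The map
\[
\calB f(z)=2^{1/4}\int_\R f(t)\,e^{2\pi tz-\pi t^2-\pi z^2/2}\,dt
\]
is unitary from $L^2(\R)$ onto the space of entire functions in $L^2(\C,e^{-\pi|z|^2}dA)$, where $dA$ is area measure \cite[Sec.~3.4]{Gro}. Let $F=\calB f$, $\lambda=(x,\omega)$ and $z=x-i\omega$. Then
\begin{align}
\langle f,U_\lambda h_0\rangle&=2^{-1/4}e^{-\pi ix\omega-\pi|z|^2/2}\,F(z),\label{eq:h0}\\
2\pi\langle f,U_\lambda h_1\rangle&=2^{-1/4}e^{-\pi ix\omega-\pi|z|^2/2}\,\bigl(F'(z)-\pi\bar zF(z)\bigr).\label{eq:h1}
\end{align}
The first identity is a comparison of exponents. The second follows from it, because passing from $F(z)$ to $F'(z)-\pi\bar zF(z)$ multiplies the integrand by $2\pi t-\pi z-\pi\bar z=2\pi(t-x)$.

If \eqref{eq:h0} decays faster than every power of $|\lambda|$, then $f\in\calS(\R)$ \cite[Thm.~11.2.5]{Gro}. Hence every entire function that is $O(e^{c|z|^2})$ for some $c<\pi/2$ is the Bargmann transform of a Schwartz function.

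\subsection{The sigma function}

Let $\Gamma=\Z\mu_1+\Z\mu_2\subset\C$ be a lattice whose fundamental domains have area $D=\im(\bar\mu_1\mu_2)>0$. Its Weierstrass function $\sigma_\Gamma$ is entire, has simple zeros at the points of $\Gamma$ and no other zeros, and satisfies
\[
\sigma_\Gamma(t+\mu)=\varepsilon_\mu e^{\eta(\mu)(t+\mu/2)}\sigma_\Gamma(t),\qquad\mu\in\Gamma .
\]
Here $\varepsilon_\mu=\pm1$, $\varepsilon_0=1$, the map $\eta$ is additive, and $\eta(\mu_1)\mu_2-\eta(\mu_2)\mu_1=2\pi i$ \cite[Ch.~18, \S1]{Lang}. If we write $\eta(\mu)=\alpha\mu+\beta\bar\mu$, the last relation says that $\beta=\pi/D$. Therefore $\sigma(t):=e^{-\alpha t^2/2}\sigma_\Gamma(t)$ satisfies
\begin{equation}\label{eq:sigma}
\sigma(t+\mu)=\varepsilon_\mu e^{\frac\pi D\bar\mu(t+\mu/2)}\sigma(t),\qquad\mu\in\Gamma .
\end{equation}
In particular, $|\sigma(t)|e^{-\frac{\pi}{2D}|t|^2}$ is $\Gamma$-periodic, and hence bounded.

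\section{Loop integrals of the sigma function}\label{sec:loop}

Let $\Gamma$ and $\sigma$ be as above, assume that $D>1$, and set
\[
\kappa=\frac1{D-1},\qquad P=\bigl\{u\mu_1+v\mu_2:|u|,|v|\leq\tfrac12\bigr\}.
\]
For $a\in P\setminus\{0\}$, let $C_a$ be the loop that starts at $a$ and runs once, counterclockwise, around the circle through $a$ centered at $0$, the circle being drawn in the coordinates $(u,v)$. Its radius in these coordinates is at most $2^{-1/2}<1$. Thus $C_a$ is an ellipse that avoids $\Gamma$ and encloses exactly one point of $\Gamma$, the origin.

Put $\theta_a(t)=e^{-\frac\pi D\bar at}\sigma(t)$, and define the entire function
\begin{equation}\label{eq:Ga}
G_a(z)=\int_{C_a}\frac{\theta_a(z+t)}{\theta_a(t)}\,\rho_a(t)\,dt,
\qquad
\rho_a(t)=\left(\frac{\theta_a(a)}{\theta_a(t)}\right)^{\kappa}.
\end{equation}
The power is continued along $C_a$ from the initial value $1$. Since $C_a$ encloses a single simple zero of $\theta_a$, the final value of $\rho_a$ is $e^{-2\pi i\kappa}$.

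\begin{lemma}\label{lem:identity}
For all $a\in P\setminus\{0\}$ and $\mu\in\Gamma$,
\[
G_a'(\mu)-\pi\bar\mu\,G_a(\mu)
=(D-1)\bigl(1-e^{-2\pi i\kappa}\bigr)\,\varepsilon_\mu e^{\frac{\pi}{2D}|\mu|^2}\,e^{\frac{2\pi i}{D}\im(\bar\mu a)} .
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_a$ and $\rho=\rho_a$. By \eqref{eq:sigma},
\[
\theta(\mu+t)=E(t)\theta(t),\qquad\text{where}\quad
E(t)=\varepsilon_\mu e^{\frac\pi D\left(\bar\mu t-\bar a\mu+|\mu|^2/2\right)} .
\]
We have $\pi\bar\mu E=DE'$ and $\rho\,\theta'/\theta=-(D-1)\rho'$. Hence
\begin{align*}
G_a'(\mu)&=\int_{C_a}\frac{(E\theta)'}{\theta}\,\rho\,dt=\int_{C_a}\bigl(E'\rho-(D-1)E\rho'\bigr)\,dt,\\
\pi\bar\mu\,G_a(\mu)&=\int_{C_a}\pi\bar\mu E\rho\,dt=\int_{C_a}DE'\rho\,dt .
\end{align*}
The difference is
\[
-(D-1)\int_{C_a}(E\rho)'\,dt=(D-1)\bigl(1-e^{-2\pi i\kappa}\bigr)E(a),
\]
which is the asserted value.
\end{proof}

\begin{lemma}\label{lem:bound}
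There is a constant $C$ such that, for all $a\in P\setminus\{0\}$ and $z\in\C$,
\begin{equation}\label{eq:growth}
|G_a(z)|\leq Ce^{\frac{\pi}{2D}|z|^2+C|z|}.
\end{equation}
\end{lemma}

\begin{proof}
All implied constants are independent of $a$, $t$ and $z$. The loops lie in the compact set $K=\{u\mu_1+v\mu_2:u^2+v^2\leq\frac12\}$, on which $\sigma(t)/t$ is continuous and has no zeros. So for $t\in C_a$ we have $|\theta_a(t)|\asymp|t|\asymp|a|$, and consequently $|\rho_a(t)|\asymp1$. The length of $C_a$ is also $\asymp|a|$. Therefore
\[
|G_a(z)|\lesssim\max_{t\in K}|\theta_a(z+t)|.
\]
The claim follows because $a$ and $t$ are bounded and $|\sigma(w)|\lesssim e^{\frac\pi{2D}|w|^2}$.
\end{proof}

\begin{theorem}\label{thm:interpolation}
The average $G(z)=\frac1D\int_PG_a(z)\,dA(a)$ is an entire function that satisfies the bound \eqref{eq:growth}, and
\[
G'(\mu)-\pi\bar\mu\,G(\mu)=
\begin{cases}
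(D-1)\bigl(1-e^{-2\pi i\kappa}\bigr),&\mu=0,\\
0,&\mu\in\Gamma\setminus\{0\}.
\end{cases}
\]
\end{theorem}

\begin{proof}
The function $G_a(z)$ is continuous in $(a,z)$ for $a\neq0$, and $P$ has area $D$. By Lemma~\ref{lem:bound}, $G$ is entire, obeys the same bound, and may be differentiated under the integral sign. For $\mu=k\mu_1+l\mu_2$ and $a=u\mu_1+v\mu_2$ we have
\[
e^{\frac{2\pi i}D\im(\bar\mu a)}=e^{2\pi i(kv-lu)} .
\]
The mean of this function over $P$ is $1$ if $\mu=0$, and $0$ otherwise. It remains to average the identity of Lemma~\ref{lem:identity}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorems \ref{thm:rational} and \ref{thm:all}]
\textbf{Step 1.} Suppose that $D=D(\Lambda)>1$ and $\kappa=\frac1{D-1}\notin\N$. The lattice
\[
\Gamma=\{x-i\omega:(x,\omega)\in\Lambda^\circ\}
\]
has fundamental domains of area $D$. Let $G$ be the function given by Theorem~\ref{thm:interpolation}. Since $\frac\pi{2D}<\frac\pi2$, Section~\ref{sec:bargmann} shows that $G=\calB\gamma$ for some $\gamma\in\calS(\R)$. By \eqref{eq:h1}, we have $\langle\gamma,U_\lambda h_1\rangle=0$ for $\lambda\in\Lambda^\circ\setminus\{0\}$, and
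\begin{equation}\label{eq:pairing}
|\langle\gamma,h_1\rangle|=\frac{D-1}{2^{1/4}\pi}\,|\sin\pi\kappa|\neq0 .
\end{equation}
By Proposition~\ref{prop:WR}, $\calG(h_1,\Lambda)$ is a frame.

\textbf{Step 2.} Conversely, suppose that $\calG(h_1,\Lambda)$ is a frame. As $h_1$ is an odd Schwartz function, Proposition~\ref{prop:obstruction} gives $D>1$ and $D\neq1+\frac1m$ for all $m\in\N$. This proves Theorem~\ref{thm:all}.

\textbf{Step 3.} Let $D=\frac qp$ with $p,q\in\N$ coprime. Then $D>1$ means that $q>p$. In that case $\frac1{D-1}=\frac p{q-p}$ is a fraction in lowest terms, so it is an integer exactly when $q=p+1$. The condition in Theorem~\ref{thm:all} thus reads $q\geq p+2$, which proves Theorem~\ref{thm:rational}.
\end{proof}

\section{Concluding remarks}

The proofs in \cite{LST,FP,Lem} are qualitative. An explicit dual window also limits how fast the lower frame bound can degenerate near an exceptional density.

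\begin{corollary}
Let $\mathcal K$ be a compact subset of $\{M\in\mathrm{GL}(2,\R):|\det M|<1\}$. There is $c>0$ such that, for every $\Lambda=M\Z^2$ with $M\in\mathcal K$ and every $f\in L^2(\R)$,
\[
\sum_{\lambda\in\Lambda}|\langle f,U_\lambda h_1\rangle|^2\geq c\,\sin^2\Bigl(\frac{\pi}{D(\Lambda)-1}\Bigr)\|f\|^2 .
\]
\end{corollary}

\begin{proof}
We may assume that the sine is nonzero. Take for $\mu_1,\mu_2$ the images of the columns of $DM$ under $(x,\omega)\mapsto x-i\omega$, suitably ordered. The function $\sigma$ depends continuously on $(\mu_1,\mu_2)$, uniformly on compact subsets of $\C$, and $D$ stays in a compact subset of $(1,\infty)$. Hence the constant in \eqref{eq:growth} can be chosen uniformly for $M\in\mathcal K$. By \eqref{eq:h0}, the window $\gamma$ of Step~1 satisfies $|\langle\gamma,U_\nu h_0\rangle|\leq C'e^{-\delta|\nu|^2}$ for all $\nu\in\R^2$, with $C',\delta>0$ depending only on $\mathcal K$. Since $\calB$ is unitary, \eqref{eq:h0} also gives
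\[
\|h_0\|^2\,|\langle\gamma,U_\lambda\gamma\rangle|\leq\int_{\R^2}|\langle\gamma,U_\nu h_0\rangle|\,|\langle\gamma,U_{\nu-\lambda}h_0\rangle|\,d\nu\lesssim e^{-\delta|\lambda|^2/2}.
\]
So $B_\gamma$ is bounded on $\mathcal K$. Now insert \eqref{eq:pairing} into \eqref{eq:A}.
\end{proof}

We do not claim that this rate is sharp. Note also that Lemma~\ref{lem:identity} relies on the expression in \eqref{eq:h1} being of first order. We have not recovered the results on windows of higher degree in \cite[Cor.~5.1]{LST} and \cite{Lem}.

\end{document}
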